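# The skeletal filtration is lax symmetric monoidal: a proof by acyclic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keenan and Péroux proved that the skeletal filtration of simplicial objects in a finitely cocomplete symmetric monoidal ∞-category is lax symmetric monoidal. We give a short proof in the same generality. Products of simplices are contractible, so restriction to constant simplicial objects does not change the endomorphism operad of the skeletal filtration. On constant objects the required structure is evident. The same argument shows that the structure is unique up to contractible choice once it is fixed on constant objects.

## 1. Introduction

Throughout, $\mathcal E$ is a symmetric monoidal ∞-category with finite colimits, and $\otimes$ preserves finite colimits in each variable. Give $s\mathcal E=\mathrm{Fun}(\Delta^{op},\mathcal E)$ the pointwise tensor product. Give $\mathrm{Fun}(\mathbb N,\mathcal E)$ the Day convolution for $(\mathbb N,\le,+)$. The skeletal filtration is
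$$\mathrm{sk}_*\colon s\mathcal E\to \mathrm{Fun}(\mathbb N,\mathcal E),\qquad \mathrm{sk}_nX=\operatorname*{colim}_{[k]\in\Delta_{\le n}^{op}}X_k .$$
For stable $\mathcal E$ this is Lurie's Dold–Kan equivalence [HA, 1.2.4.1].

Write $c\colon\mathcal E\to s\mathcal E$ and $\delta\colon \mathcal E\to\mathrm{Fun}(\mathbb N,\mathcal E)$ for the constant-diagram functors, with their standard symmetric monoidal structures. A lax symmetric monoidal functor is a map of the underlying ∞-operads. For a functor $F\colon\mathcal B\to\mathcal D$, let $\mathrm{Lax}(F)$ be the space of lax symmetric monoidal structures on $F$. This is the fibre over $F$ of the forgetful functor $\mathrm{Alg}_{\mathcal B}(\mathcal D)\to\mathrm{Fun}(\mathcal B,\mathcal D)$.

**Theorem.** *There is a canonical equivalence $\mathrm{sk}_*\circ c\simeq\delta$, and restriction along $c$ is an equivalence of spaces*
$$\mathrm{Lax}(\mathrm{sk}_*)\xrightarrow{\ \simeq\ }\mathrm{Lax}(\delta).$$
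*In particular, $\mathrm{sk}_*$ has a lax symmetric monoidal structure extending the standard structure on $\delta$, and the space of such extensions is contractible.*

### Previous results

The existence of a canonical lax symmetric monoidal structure on $\mathrm{sk}_*$ is the main theorem of Keenan and Péroux [KP, Theorem A]. Their proof has four stages:

1. They develop Day convolution over $\mathcal O$-promonoidal ∞-categories without assuming all small colimits.
2. They classify $\mathcal O$-promonoidal structures (their Theorem C).
3. They construct promonoidal localizations (Theorem D).
4. They put an $\mathbb N$-monoidal structure on the categories of $n$-skeletal objects (Theorem B) and deduce Theorem A.

Their Appendices B and C give a second proof for presentable $\mathcal E$ only. It uses monoidal model categories and the tensor product of presentable ∞-categories. I know of no other proof in the literature.

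### What is new

The proof in Section 3 consists of two elementary lemmas and a formal deduction. It uses no result of [KP], and it bypasses their Theorems B, C and D, which we do not reprove. It needs no promonoidal structures, localizations, model categories or cocompletion of $\mathcal E$.

The conclusion is also stronger. The classification of all lax symmetric monoidal structures on $\mathrm{sk}_*$, and the resulting uniqueness, are not in [KP]. Section 4 gives a formula for our structure, shows that it is natural in $\mathcal E$, and shows that it agrees with theirs.

The method is that of acyclic models [EM, EZ]. Obtaining coherence by computing an operad of natural operations goes back, for chain complexes, to Hinich and Schechtman [HS]; see also Richter [R]. The image factorization in Lemma 1 is standard and also appears in [KP, Lemma 6.15].

## 2. Standard facts

We write $\mathrm{Nat}$ for the space of natural transformations, and work in a universe in which $\mathcal E$ is small. Besides basic category theory, we use three facts.

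**(F1) Skeleta are finite colimits** [HA, 1.2.4.17]. The finite poset of nonempty subsets of $[n]$, ordered by reverse inclusion, maps cofinally to $\Delta^{op}_{\le n}$. Hence $\Delta_{\le n}^{op}$-indexed colimits exist in $\mathcal E$, and $\otimes$ preserves them in each variable.

**(F2) The Day convolution operad** ([HA, §2.2.6]; see also [G], [N, §3] and [W]). For symmetric monoidal ∞-categories $\mathcal B$ and $\mathcal D$, there is an ∞-operad $\mathrm{Fun}(\mathcal B,\mathcal D)^\otimes$ with underlying ∞-category $\mathrm{Fun}(\mathcal B,\mathcal D)$. It is characterized by equivalences
$$\mathrm{Alg}_{\mathcal O}(\mathrm{Fun}(\mathcal B,\mathcal D))\simeq \mathrm{Alg}_{\mathcal O\times\mathcal B}(\mathcal D),\tag{1}$$
natural in the ∞-operad $\mathcal O$. In particular, its commutative algebras are the lax symmetric monoidal functors $\mathcal B\to\mathcal D$. Its spaces of operations are
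$$\mathrm{Mul}(F_1,\dots,F_r;G)\simeq\mathrm{Nat}\big(F_1(b_1)\otimes\dots\otimes F_r(b_r),\ G(b_1\otimes\dots\otimes b_r)\big),\tag{2}$$
where both arguments of $\mathrm{Nat}$ are functors on $\mathcal B^r$. A symmetric monoidal functor $u\colon\mathcal A\to\mathcal B$ induces a map of operads
$$u^*\colon\mathrm{Fun}(\mathcal B,\mathcal D)^\otimes\to\mathrm{Fun}(\mathcal A,\mathcal D)^\otimes,$$
which acts on (1) and (2) by precomposition. None of this requires colimits in $\mathcal D$.

The Day convolution on $\mathrm{Fun}(\mathbb N,\mathcal E)$ is by definition this operad. Under (1), the standard structure on $\delta$ corresponds to the symmetric monoidal projection $\mathbb N\times\mathcal E\to\mathcal E$.

**(F3) Natural transformations form an end** [GHN, Proposition 5.1]. For functors $A,B\colon J\to\mathcal C$, there is an equivalence
$$\mathrm{Nat}(A,B)\simeq\lim_{j\to j'}\mathrm{Map}_{\mathcal C}(A(j),B(j')),$$
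natural in $\mathcal C$. The limit is indexed by the twisted arrow category of $J$.

## 3. The proof

Let $K$ be a levelwise finite simplicial set and let $e\in\mathcal E$. Write $K\cdot e$ for the simplicial object $[l]\mapsto\coprod_{K_l}e$. Thus $\Delta^0\cdot e=c(e)$, and $e\mapsto\Delta^k\cdot e$ is left adjoint to $X\mapsto X_k$. Since $\otimes$ distributes over finite coproducts, we have a natural equivalence
$$(K\cdot e)\otimes(K'\cdot e')\simeq(K\times K')\cdot(e\otimes e').\tag{3}$$

**Lemma 1.** *Let $K=\Delta^{k_1}\times\dots\times\Delta^{k_r}$ with $k_1+\dots+k_r\le m$. For every $e\in\mathcal E$, the map $\mathrm{sk}_m(K\cdot e)\to e$ induced by the fold maps is an equivalence.*

*Proof.* Let $W=\operatorname{colim}_{[l]\in\Delta^{op}_{\le m}}K_l$, computed in spaces. For $z\in\mathcal E$ we have
$$\mathrm{Map}(\mathrm{sk}_m(K\cdot e),z)\simeq\mathrm{Map}(W,\mathrm{Map}(e,z)),$$
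and the map in the statement corresponds to $W\to *$. So it suffices to show that $W$ is contractible.

The simplicial set $K$ is the nerve of the poset $P=[k_1]\times\dots\times[k_r]$. The colimit in spaces of a diagram of sets is the classifying space of its category of elements [HTT, 3.3.4.6]. Thus $W$ is the classifying space of the category $\mathcal K$ whose objects are the monotone maps $[l]\to P$ with $l\le m$, and whose morphisms are the monotone maps over $P$.

Every chain in $P$ has at most $m+1$ elements. So the injective maps form a full subcategory of $\mathcal K$ isomorphic to the poset $\mathcal K'$ of *all* nonempty chains in $P$. An object $\sigma\in\mathcal K$ maps to a chain $\tau$ exactly when $\mathrm{im}(\sigma)\subseteq\tau$, and it then does so uniquely. Hence $\sigma\mapsto\mathrm{im}(\sigma)$ is left adjoint to the inclusion $\mathcal K'\subseteq\mathcal K$, and the two categories have equivalent classifying spaces.

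Finally, $P$ has a least element $0$. The natural inclusions $\tau\subseteq\tau\cup\{0\}\supseteq\{0\}$ contract $\mathcal K'$. ∎

Taking $K=\Delta^0$ gives the equivalence $\mathrm{sk}_*\circ c\simeq\delta$. From now on we also write $c$ for $c^r\colon\mathcal E^r\to(s\mathcal E)^r$.

**Lemma 2.** *Let $n_1+\dots+n_r\le m$, and define $F,G\colon(s\mathcal E)^r\to\mathcal E$ by*
$$F(X^1,\dots,X^r)=\bigotimes_i\mathrm{sk}_{n_i}X^i,\qquad G(X^1,\dots,X^r)=\mathrm{sk}_m\Big(\bigotimes_iX^i\Big).$$
*Then the restriction map $\mathrm{Nat}(F,G)\to\mathrm{Nat}(Fc,Gc)$ is an equivalence.*

*Proof.* Let $T\colon\mathcal E^r\to\mathcal E$ be the tensor product. For $k=([k_1],\dots,[k_r])$, let $R_k\colon(s\mathcal E)^r\to\mathcal E^r$ be the evaluation functor $(X^i)_i\mapsto(X^i_{k_i})_i$. Note that $R_kc=\mathrm{id}$. By (F1),
$$F\simeq\operatorname*{colim}_{k\in\prod_i\Delta^{op}_{\le n_i}}TR_k .$$
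This colimit is computed objectwise, so restriction along $c$ preserves it. The map in the statement is therefore the limit of the restriction maps
$$\mathrm{Nat}(TR_k,G)\to\mathrm{Nat}(T,Gc).\tag{4}$$
It suffices to show that each of these is an equivalence.

Fix $k$ and put $R=R_k$. The functor $R$ has the left adjoint
$$L(e_1,\dots,e_r)=(\Delta^{k_1}\cdot e_1,\dots,\Delta^{k_r}\cdot e_r).$$
Let $\eta$ and $\varepsilon$ be the unit and counit. The adjunction gives an equivalence
$$\mathrm{Nat}(TR,G)\xrightarrow{\ \simeq\ }\mathrm{Nat}(T,GL),\qquad\alpha\mapsto\alpha L\circ T\eta,\tag{5}$$
with inverse $\beta\mapsto G\varepsilon\circ\beta R$.

The projections $\Delta^{k_i}\to\Delta^0$ give a transformation $\pi\colon L\to c$ with $R\pi\circ\eta\simeq\mathrm{id}$. By the interchange law we have, naturally in $\alpha$,
$$G\pi\circ\alpha L\circ T\eta\ \simeq\ \alpha c\circ TR\pi\circ T\eta\ \simeq\ \alpha c .$$
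So (4) is the equivalence (5) followed by composition with $G\pi\colon GL\to Gc$.

By (3), the component of $G\pi$ at $(e_1,\dots,e_r)$ is
$$\mathrm{sk}_m(K\cdot e)\to\mathrm{sk}_m(\Delta^0\cdot e)\simeq e,\qquad\text{where } K=\prod_i\Delta^{k_i}\text{ and } e=\bigotimes_ie_i .$$
Since $\sum k_i\le\sum n_i\le m$, this is an equivalence by Lemma 1. ∎

**Proof of the Theorem.** Define
$$S\colon\mathbb N\times s\mathcal E\to\mathcal E,\qquad S(n,X)=\mathrm{sk}_nX,$$
and let $u=\mathrm{id}\times c\colon\mathbb N\times\mathcal E\to\mathbb N\times s\mathcal E$. The functor $u$ is symmetric monoidal. By (1), the map in the Theorem is identified with $u^*\colon\mathrm{Lax}(S)\to\mathrm{Lax}(Su)$.

Let
$$\mathcal P^\otimes\subseteq\mathrm{Fun}(\mathbb N\times s\mathcal E,\mathcal E)^\otimes\qquad\text{and}\qquad\mathcal Q^\otimes\subseteq\mathrm{Fun}(\mathbb N\times\mathcal E,\mathcal E)^\otimes$$
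be the full suboperads on the functors equivalent to $S$ and to $Su$, respectively. We claim that $u^*\colon\mathcal P^\otimes\to\mathcal Q^\otimes$ is an equivalence of ∞-operads. It is essentially surjective by definition, so we need only check the spaces of $r$-ary operations for each $r\ge0$.

Use (2), and apply (F3) with $J=\mathbb N^r$ and $\mathcal C=\mathrm{Fun}((s\mathcal E)^r,\mathcal E)$. This gives
$$\mathrm{Mul}(S,\dots,S;S)\simeq\lim_{n\le n'\text{ in }\mathbb N^r}\mathrm{Nat}\Big(\bigotimes_i\mathrm{sk}_{n_i}X^i,\ \ \mathrm{sk}_{n'_1+\dots+n'_r}\bigotimes_iX^i\Big).$$
The same formula, with all functors restricted along $c$, computes $\mathrm{Mul}(Su,\dots,Su;Su)$. The map $u^*$ is the limit of the restriction maps. Since $\sum n_i\le\sum n_i'$, each of these is an equivalence by Lemma 2. (For $r=0$ the map is the identity of $\mathrm{Map}(\mathbf 1,\mathbf 1)$.) This proves the claim.

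Both horizontal maps in the following square are therefore equivalences:
$$\begin{array}{ccc}\mathrm{CAlg}(\mathcal P)&\xrightarrow{\ u^*\ }&\mathrm{CAlg}(\mathcal Q)\\ \downarrow&&\downarrow\\ \mathcal P&\xrightarrow{\ u^*\ }&\mathcal Q.\end{array}$$
The suboperads are full, so by (F2) the vertical fibres over $S$ and $Su$ are $\mathrm{Lax}(S)$ and $\mathrm{Lax}(Su)$. Hence $\mathrm{Lax}(S)\to\mathrm{Lax}(Su)$ is an equivalence. ∎

## 4. Complements

Give $\mathrm{sk}_*$ the structure that extends the standard one on $\delta$. Nothing in this section is needed for the Theorem.

**A formula for the structure maps.** For $a\le p$ and $b\le q$, the restriction of the structure map $\nabla\colon\mathrm{sk}_pX\otimes\mathrm{sk}_qY\to\mathrm{sk}_{p+q}(X\otimes Y)$ to $X_a\otimes Y_b$ is
$$X_a\otimes Y_b\xleftarrow{\ \simeq\ }\mathrm{sk}_{p+q}\big((\Delta^a\times\Delta^b)\cdot(X_a\otimes Y_b)\big)\longrightarrow\mathrm{sk}_{p+q}(X\otimes Y).$$
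The first map is that of Lemma 1. The second comes from the counits $\Delta^a\cdot X_a\to X$ and $\Delta^b\cdot Y_b\to Y$.

To see this, call the restriction $\alpha$. On constant objects it is the identity. So its image $\beta$ under (5) is inverse to the equivalence of Lemma 1, and the formula is $\alpha\simeq G\varepsilon\circ\beta R$. The classical shuffles appear here as the top-dimensional nondegenerate simplices of $\Delta^a\times\Delta^b$.

For $p=q=0$, the formula shows that $\nabla$ is the identity of $X_0\otimes Y_0$. The unit of $s\mathcal E$ is $c(\mathbf 1)$, so the unit map of $\mathrm{sk}_*$ is that of $\delta$, which is an equivalence.

**Naturality in $\mathcal E$.** Let $\mathcal E'$ satisfy the same hypotheses as $\mathcal E$. Let $f\colon\mathcal E\to\mathcal E'$ be symmetric monoidal and preserve finite colimits. Then the equivalence $\mathrm{sk}_*\circ f_*\simeq f_*\circ\mathrm{sk}_*$ supplied by (F1) lifts to an equivalence of lax symmetric monoidal functors.

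Indeed, $f$ preserves the colimit and the equivalence $G\pi$ used in Lemma 2, so that lemma also holds for $fF$ and $fG$. Since $f$ is symmetric monoidal, the proof of the Theorem then applies to $fS$. It shows that $\mathrm{Lax}(f_*\circ\mathrm{sk}_*)\to\mathrm{Lax}(f_*\circ\delta)$ is an equivalence. Both structures restrict to the standard one on $f_*\circ\delta\simeq\delta\circ f$, so they agree.

**Agreement with Keenan–Péroux.** By the equivalence $\mathrm{CAlg}(\mathcal P)\simeq\mathrm{CAlg}(\mathcal Q)$, two lax symmetric monoidal functors with underlying functor $\mathrm{sk}_*$ are equivalent as soon as their restrictions along $c$ are. Keenan and Péroux show that their structure restricts to the standard one on $\delta$ [KP, Proposition 6.24]. Their lax symmetric monoidal functor is therefore equivalent to ours. This comparison is the only place where we use a result of [KP].
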